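\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\innr}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{observ}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Peeling Bases and \\ List Decodability of Random Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof that a random linear code over $\F_q$ of rate $\Omega(\eps^2/\log q)$ is list decodable at radius $(1-1/q)(1-\eps)$ with list size $O(1/\eps^2)$. The constants are absolute, and the failure probability is exponentially small in the block length. This is the main theorem of Cheraghchi, Guruswami and Velingker (2012), with the improved rate obtained by Wootters (2013).

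Both of those proofs bound the supremum of a Gaussian process. Ours consists of a variance computation, a Chernoff bound and one union bound. We take a list of messages apart by repeatedly removing a basis of its span, and apply the union bound to the change caused by a single removal. The number of lists of rank $d$ and the probability of a large change are both exponential in $d$, so the same estimate handles every rank.
\end{abstract}

\section{Introduction}

The subject of this paper is the list decodability of random linear codes when the fraction of errors is close to its largest possible value. We show that the known bounds in this regime, which were obtained with tools from probability in Banach spaces, follow from a direct counting argument.

A code $\cC \subseteq \F_q^n$ has rate $(\log_q |\cC|)/n$. It is $(\rho,L)$-list decodable if no Hamming ball of radius $\rho n$ contains more than $L$ codewords. We take $\rho = (1-1/q)(1-\eps)$ for small $\eps$. At this radius a fully random code achieves rate $\Omega_q(\eps^2)$ with list size $O_q(1/\eps^2)$, by a union bound that relies on the independence of its codewords. In a random \emph{linear} code, only linearly independent messages have independent encodings. Zyablov and Pinsker~\cite{ZP81} therefore kept one basis of the list and discarded the rest, which makes the list size exponential in $1/\eps^2$. Elias~\cite{Eli91} asked whether an exponential loss is necessary.

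Cheraghchi, Guruswami and Velingker~\cite{CGV13} showed that it is not. Their main theorem says that for every prime power $q$, every $\eps>0$, every small $\gamma>0$ and all large $n$, there is a rate
\begin{equation}\label{eq:cgv}
R \gtrsim \frac{\eps^2}{\log(1/\gamma)\,\log^3(q/\eps)\,\log q}
\end{equation}
at which a random linear code is $((1-1/q)(1-\eps),O(1/\eps^2))$-list decodable with probability at least $1-\gamma$. Wootters~\cite{Woo13} simplified the proof and removed the first two factors of the denominator. We prove the theorem in this stronger form. A version with explicit constants appears as Theorem~\ref{thm:main}.

\begin{thm}[Main, simplified]\label{thm:intro}
For every prime power $q$, every $\eps \in (0,1)$ and all large $n$, there is a rate $R \gtrsim \eps^2/\log q$ at which a random linear code in $\F_q^n$ is $((1-1/q)(1-\eps),\,64/\eps^2)$-list decodable with probability $1-e^{-\Omega(\eps^2 n)}$.
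\end{thm}

For fixed $q$, the rate is optimal up to a constant factor by the list decoding capacity theorem, and so is the list size~\cite{GV10}. Our contribution is the proof. It treats all fields at once, and the only probabilistic inequalities it invokes are those of Markov and Cauchy--Schwarz and the union bound.

\subsection{Related results}

The proof in~\cite{CGV13} reduces list decoding, through an average-distance Johnson bound, to the restricted isometry property of subsampled Fourier matrices. That property is then established with Dudley's entropy integral and estimates on covering numbers.

The closest earlier work is that of Wootters~\cite{Woo13}, which contains the simplest previous proof of the full statement that we know. She encodes the code as a complex matrix and bounds the $\ell_1$ norm of every sum of $L$ columns, by splitting this norm into its mean and its deviation from the mean. The mean is bounded by a second moment. The deviation is bounded by symmetrization, comparison of Rademacher and Gaussian sums, and the contraction principle, all taken from~\cite{LT91}, followed by a moment bound for maxima of Gaussians. We keep her split and her treatment of the mean. We replace the entire analysis of the deviation, and we need no complex encoding. Rudra and Wootters~\cite{RW14} improved the dependence on large $q$ by a Gaussian chaining argument. We use their formulation of the problem in terms of pluralities.

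Other results concern rates within a gap $\eta$ of the capacity $1-h_q(\rho)$, where $h_q$ is the $q$-ary entropy function. For $q=2$, a short potential function argument of Guruswami, H{\aa}stad, Sudan and Zuckerman~\cite{GHSZ02}, strengthened by Li and Wootters~\cite{LW18}, gives list size $O(1/\eta)$ at every radius. That argument is specific to the binary field. For general $q$, Guruswami, H{\aa}stad and Kopparty~\cite{GHK11} obtained list size $O_{\rho,q}(1/\eta)$. This was extended to average-radius list decoding by Guruswami, Li and Singhal~\cite{GLS26}, and sharpened to $h_q(\rho)/\eta+O_{\rho,q}(1)$ by Yuan and Zhu~\cite{YZ26} and by Silas~\cite{Sil26}. The hidden constants in these bounds depend on the radius, so they do not give Theorem~\ref{thm:intro}. It is noted in~\cite[Section~4]{GLS26} that the high-noise statement was known only through high-dimensional probability.

Finally, Kumar and Mon~\cite{KM26} recently obtained list size $16q(h_q(\rho)/\eta+1)$ at every radius, using a polynomial method for Furstenberg sets (we quote the bound from~\cite{Sil26}; an average-radius version is in~\cite{YZ26}). This gives the right dependence on $\eps$ for each fixed $q$, with a list size that grows with $q$.

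\subsection{Proof technique}

The argument has three steps, of which only the last is new.

\medskip\noindent\textbf{Step 1:} Let $S$ be a set of $L$ messages. The received word that agrees most with their encodings takes the most popular symbol in each coordinate. So it suffices to bound the sum $F(S)$, over the $n$ coordinates, of the amount by which the count of that symbol exceeds $L/q$. We want $F(S) = O(n\sqrt L)$ for all $S$.

\medskip\noindent\textbf{Step 2:} Two distinct messages receive the same symbol with probability $1/q$. A variance computation then gives $\E F(S) \le n\sqrt L$.

\medskip\noindent\textbf{Step 3:} It remains to bound $\Delta(S) = F(S)-\E F(S)$ for all $S$ at once. A union bound on $\Delta(S)$ itself is too wasteful. A set of high rank may contain a large subset of low rank, and a deviation caused by that subset is counted again for every choice of the other messages.

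Instead, let $S$ have rank $d$, let $B\subseteq S$ be a basis of its span, and consider $\Delta(S)-\Delta(S\setminus B)$. The effect of removing $B$ is bounded in terms of the encodings of $B$ alone, and these are independent. As a result, the difference exceeds $3dn/\sqrt L$ with probability at most $e^{-dn/L}$. On the other hand, in a message space of dimension $k$ there are at most $q^{d(k+L)}$ sets of rank $d$ and size at most $L$. Both exponents are proportional to $d$, so the union bound succeeds at every rank when $k$ is a small multiple of $n/(L\log q)$. We now remove bases until no nonzero message is left. Their sizes add up to at most $L$, and hence $\Delta(S)\le 3n\sqrt L$.

\medskip
Step 3 draws on several earlier ideas. The use of a basis of the list goes back to~\cite{ZP81}, and counting lists by rank is central to~\cite{GHK11,MRRSW20}. Telescoping along sublists is a rudimentary form of the chaining in~\cite{RW14}. A recursion to sublists of lower dimension, combined with a Chernoff-type analysis, is used in~\cite{RW18}, where it gives quasipolynomial list sizes. What we have not seen before is a union bound on the centered change caused by removing a basis.

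Our argument uses the uniform distribution of the generator matrix. Unlike~\cite{Woo13}, it does not cover random puncturings of other codes, and it says nothing about restricted isometry.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:plurality} carries out Steps 1 and 2. Section~\ref{sec:main} derives the main theorem from the deviation bound of Step 3, which is proved in Section~\ref{sec:deviation}.

\medskip\noindent\textbf{Notation.}
We write $\delta(u,v)$ for the fraction of coordinates in which $u$ and $v$ differ, and $\innr{x,g}=\sum_j x_jg_j$ for $x,g\in\F_q^k$. The \emph{rank} of a set of vectors is the dimension of its span. The symbol $\gtrsim$ hides an absolute constant. We use the inequality $1+t\le e^t$, valid for all real $t$, and
\begin{equation}\label{eq:exp}
e^t \le 1+t+t^2 \qquad (|t|\le 1),
\end{equation}
which holds because $\sum_{j\ge2}1/j!<1$.

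\section{Plurality-based bound on agreement}\label{sec:plurality}

In this section we define the quantity that controls list decodability and bound its expectation.

\begin{defn}
A code $\cC\subseteq\F_q^n$ is \emph{$(\rho,\ell)$-list decodable} if for every $y\in\F_q^n$, at most $\ell$ codewords $c\in\cC$ satisfy $\delta(c,y)\le\rho$.
\end{defn}

From now on, $G$ is a uniformly random $k\times n$ matrix over $\F_q$, and the \emph{random linear code} is $\cC=\{xG : x\in\F_q^k\}$. The columns $g_1,\dots,g_n$ of $G$ are independent and uniform in $\F_q^k$. The $i$th symbol of the codeword $xG$ is $\innr{x,g_i}$.

\begin{defn}[Excess plurality]
For $S\subseteq\F_q^k$, $g\in\F_q^k$ and $a\in\F_q$, let
\[
Z_a(S,g) := \big|\{x\in S : \innr{x,g}=a\}\big|-\frac{|S|}{q},
\]
and set
\[
f(S,g) := \max_{a\in\F_q} Z_a(S,g), \qquad F(S) := \sum_{i=1}^n f(S,g_i).
\]
\end{defn}

Counting the agreements with a word $y$ one coordinate at a time gives the following.

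\begin{observ}\label{obs:agreement}
For every nonempty $S\subseteq\F_q^k$ and every $y\in\F_q^n$,
\[
\frac1{|S|}\sum_{x\in S}\delta(xG,y)
= 1-\frac1q-\frac1{n|S|}\sum_{i=1}^n Z_{y_i}(S,g_i)
\ge 1-\frac1q-\frac{F(S)}{n|S|}.
\]
\end{observ}

The next lemma is the second moment estimate of~\cite{Woo13}, stated for pluralities.

\begin{lem}\label{lem:mean}
Every $S\subseteq\F_q^k$ satisfies $\E F(S)\le n\sqrt{|S|}$.
\end{lem}

\begin{proof}
Let $s=|S|$ and let $g$ be uniform in $\F_q^k$. Expanding the squares,
\[
f(S,g)^2 \le \sum_{a\in\F_q} Z_a(S,g)^2
= \big|\{(x,x')\in S^2 : \innr{x-x',g}=0\}\big|-\frac{s^2}{q}.
\]
The right side has expectation $s+s(s-1)/q-s^2/q\le s$. By Cauchy--Schwarz, $\E f(S,g)\le\sqrt s$. Now sum over the $n$ columns.
\end{proof}

\section{Proof of the list decoding result}\label{sec:main}

Theorem~\ref{thm:deviation} in the next section shows that no $F(S)$ is much larger than its mean. Together with the two facts above, it gives the main theorem.

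\begin{thm}[Main]\label{thm:main}
Let $q$ be a prime power and $\eps\in(0,1)$. Let $n$ and $k$ be positive integers with
\[
n\ge\frac{130^2\ln q}{\eps^4}
\qquad\text{and}\qquad
k\le K:=\frac{\eps^2 n}{260\ln q}.
\]
With probability at least $1-3e^{-\eps^2n/130}$, the random linear code $\cC$ has rate $k/n$ and is $((1-1/q)(1-\eps),\,64/\eps^2)$-list decodable.
\end{thm}

\begin{proof}
Let $L:=\lfloor 64/\eps^2\rfloor+1$, so that $64/\eps^2<L\le 65/\eps^2$. The lower bound on $n$ gives $L\le K$, and hence $2L(k+L)\ln q\le 4LK\ln q\le n$. Thus Theorem~\ref{thm:deviation} applies. By that theorem and Lemma~\ref{lem:mean}, except with probability $2e^{-n/(2L)}\le 2e^{-\eps^2n/130}$, every set $S$ of $L$ messages has
\[
F(S)\le n\sqrt L+3n\sqrt L=4n\sqrt L.
\]
In that case Observation~\ref{obs:agreement} shows that for every such $S$ and every $y\in\F_q^n$,
\begin{equation}\label{eq:average}
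\frac1L\sum_{x\in S}\delta(xG,y)
\ge 1-\frac1q-\frac4{\sqrt L}
> 1-\frac1q-\frac\eps2
\ge \Big(1-\frac1q\Big)(1-\eps).
\end{equation}
So at most $L-1\le 64/\eps^2$ codewords lie within relative distance $(1-1/q)(1-\eps)$ of $y$.

The rate is $k/n$ unless $xG=0$ for some $x\neq0$. Since $k\le n/2$, this has probability at most $q^{k-n}\le 2^{-n/2}\le e^{-\eps^2n/130}$.
\end{proof}

Since $K\ge65$, the choice $k=\lfloor K\rfloor$ gives rate at least $\eps^2/(265\ln q)$, which proves Theorem~\ref{thm:intro}. For any fixed $\gamma\le1/2$, this rate satisfies~\eqref{eq:cgv} and the failure probability is below $\gamma$ for large $n$. The main theorem of~\cite{CGV13} follows.

We remark that~\eqref{eq:average} is the stronger, average-radius form of list decodability. The theorem also holds for a uniformly random $k$-dimensional subspace. Indeed, that model is obtained by conditioning on $G$ having full rank, which can only increase the probability of the event in the theorem.

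\section{Uniform deviation bound for pluralities}\label{sec:deviation}

In this section we prove the remaining ingredient.

\begin{thm}\label{thm:deviation}
Let $k,L,n$ be positive integers with $n\ge 2L(k+L)\ln q$. With probability at least $1-2e^{-n/(2L)}$, every $S\subseteq\F_q^k$ with $|S|\le L$ satisfies
\[
F(S)\le \E F(S)+\frac{3n|S|}{\sqrt L}.
\]
\end{thm}

We first bound the effect, on one coordinate, of removing linearly independent messages from $S$. The messages that remain may depend on the removed ones in any way.

\begin{lem}\label{lem:increment}
Let $B\subseteq S\subseteq\F_q^k$, where $B$ consists of $d\ge1$ linearly independent vectors. For $g$ uniform in $\F_q^k$, let $U:=f(S,g)-f(S\setminus B,g)$. Then for $0<\lambda\le1/\sqrt d$,
\[
\E\, e^{\lambda(U-\E U)}\le e^{2\lambda^2d}.
\]
\end{lem}

\begin{proof}
Write $Z_a:=Z_a(B,g)$. The symbols $\innr{x,g}$ for $x\in B$ are independent and uniform. So $Z_a$ is a sum of $d$ independent variables, each with mean $0$, absolute value at most $1$ and variance at most $1/q$. Using~\eqref{eq:exp} in the first and last steps,
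\begin{equation}\label{eq:binomial}
\E\, e^{\lambda Z_a}\le\Big(1+\frac{\lambda^2}{q}\Big)^d\le e^{\lambda^2d/q}\le 1+\frac{2\lambda^2d}{q}.
\end{equation}
Since $Z_a(S,g)=Z_a(S\setminus B,g)+Z_a$ for every $a$, we have
\[
\min_a Z_a\le U\le\max_a Z_a.
\]
The function $\psi(t):=e^t-1-t$ is convex and nonnegative, so $\psi(\lambda U)\le\max_a\psi(\lambda Z_a)\le\sum_a\psi(\lambda Z_a)$. By~\eqref{eq:binomial} and $\E Z_a=0$, each of the $q$ terms of this sum has expectation at most $2\lambda^2d/q$. Therefore
\[
\E\, e^{\lambda U}=1+\lambda\,\E U+\E\,\psi(\lambda U)
\le 1+\lambda\,\E U+2\lambda^2d
\le e^{\lambda\E U+2\lambda^2d}. \qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:deviation})]
Let $\lambda:=1/\sqrt L$ and $\Delta(S):=F(S)-\E F(S)$. Before $G$ is drawn, choose for each set $S$ of size at most $L$ and rank $d\ge1$ a basis $B_S\subseteq S$ of its span. Call $S$ \emph{bad} if
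\[
\Delta(S)-\Delta(S\setminus B_S)>3\lambda dn.
\]
The left side is a sum of $n$ independent copies of the variable $U-\E U$ of Lemma~\ref{lem:increment}, one for each column of $G$. The lemma applies because $d\le L$. By Markov's inequality,
\[
\Pr[S\text{ is bad}]\le e^{-3\lambda^2dn}\cdot e^{2\lambda^2dn}=e^{-dn/L}.
\]
A set of rank $d$ and size at most $L$ can be specified by giving a basis of its span and then listing $L$ vectors of that span, with repetitions allowed. So there are at most $q^{kd}\cdot q^{dL}\le e^{dn/(2L)}$ such sets. Since $e^{-n/(2L)}\le q^{-(k+L)}\le1/2$, the probability that some set is bad is at most
\[
\sum_{d\ge1}e^{-dn/(2L)}\le 2e^{-n/(2L)}.
\]

Suppose that no set is bad. We show by induction on $|S|$ that $\Delta(S)\le3\lambda n|S|$ whenever $|S|\le L$. If $S$ has rank $0$, then $S\subseteq\{0\}$, so $F(S)$ does not depend on $G$ and $\Delta(S)=0$. If $S$ has rank $d\ge1$, then
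\[
\Delta(S)\le\Delta(S\setminus B_S)+3\lambda dn
\le 3\lambda n(|S|-d)+3\lambda dn=3\lambda n|S|. \qedhere
\]
\end{proof}

\end{document}
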